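\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{Bounded Memory, Item Arrangement,\\ and the Optimality of the Luce Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which decision makers can protect their choices from the arrangement of a large menu, and how well. The agent learns through noisy comparisons of nearby items in a list. She may follow any stochastic procedure with bounded memory per position. We show that if her choices are asymptotically independent of the arrangement, then they converge to a finite mixture of Luce rules, each generated by a reversible Markov process. If her comparisons support no nontrivial process of this kind, a designer can hold every procedure to the payoff of uniformly random choice. For evenly spaced utilities and comparisons that depend on utility differences, we solve the agent's maxmin problem in the large-menu limit: a reversible Markov process is optimal, and the value is that of a logit rule whose precision we characterize. Under logit noise this precision is proportional to memory. Under probit noise it is zero for every memory bound.
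\end{abstract}

\noindent\textit{Keywords}: stochastic choice, bounded memory, choice architecture, Luce model.

\section{Introduction}

A shopper who walks along a shelf, or scrolls through a catalog, judges each item against its neighbors and retains little of what she saw before. Someone else has decided which items are neighbors. A researcher who wants to elicit her preferences needs to know whether that decision affects her choice. The shopper herself has reason to ask how much she can lose when it is made against her interest.

\citet{Valkanova2024} studies the first issue with the Markov Stochastic Choice (MSC) model, in which the agent moves from item to item through stochastic pairwise comparisons. She shows that choices are robust to restrictions on comparability when the process is reversible, and that reversible processes with full comparability generate exactly the rules of \citet{Luce1959}.

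An MSC agent remembers only the item in view. Her sensitivity to arrangement might therefore be a defect of this particular procedure, which a little sophistication would remove. She could count recent wins, repeat a doubtful comparison, jump elsewhere in the list, start over, or stop at a well-chosen moment. Such an agent need not be reversible in any sense, and detailed balance says nothing about her.

We study all such procedures at once. The menu is a long list, and the agent observes only noisy comparisons of nearby items. Her procedure is an arbitrary stochastic automaton. It may be tailored to the menu and may run for any length of time. The one restriction on memory is a bound on \emph{depth}, the number of comparisons that the automaton's states devote to any one place in the list. We assume neither that comparisons are transitive nor that they derive from a utility function.

Our first result identifies the choices that are immune to arrangement. If the effect of arrangement vanishes as the menu grows, then every limit of the choice distribution is a finite mixture of Luce rules. Each component can be generated by a reversible MSC model built from the same comparisons. Luce weights are thus a consequence of robustness and bounded memory alone.

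Our second result drops robustness and asks only for a payoff guarantee. Either the agent's comparisons support a reversible MSC model with nonconstant weights, or no procedure of the given depth guarantees more than picking an item at random. In the latter case the designer needs no control over the contents of the menu. Permuting it is enough.

Our third result gives the exact value of the agent's problem when utilities are evenly spaced on $[0,1]$ and comparisons depend on utility differences. The best expected utility that she can guarantee with depth $m$ converges to
\[
\frac{1}{1-e^{-\beta_m}}-\frac{1}{\beta_m}.
\]
This is the mean of the logit rule with precision $\beta_m$, the largest precision that a reversible MSC model can reach with $m$ signals per transition. The simple procedure is therefore optimal among all procedures of its depth. If binary comparisons are logit with precision $b$, then $\beta_m=mb$. If they are probit, then $\beta_m=0$ for every $m$ and the guarantee is $1/2$.

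The proofs share one idea. Every procedure is equivalent to one that samples the whole list and then either stops or starts afresh, so the agent's only instrument is the selection of samples on which to stop. By inserting many short cycles of items, the designer reweights these samples until they all respond to cycles in the same way. Two responses that agree on every cycle differ only by a ratio of Luce weights.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:robust} treats robust choice and Section~\ref{sec:adverse} treats payoff guarantees. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:concl} lists what remains open. The appendices contain the proofs and the details of the examples.

\section{Model}\label{sec:model}

Alternatives are indexed by $x\in[0,1]$. The menu of size $n$ is $M_n=\{1/n,2/n,\dots,1\}$. An \emph{arrangement} is a bijection $\sigma:\{1,\dots,n\}\to M_n$, where $\sigma_i$ is the item in position $i$. The sorted arrangement is $\sigma^\circ_i=i/n$. The agent does not observe $\sigma$.

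\subsection{Pairwise comparisons}

A \emph{comparison} is a pair of positions $(i,j)$ with $i<j$. Each time it is performed, it yields an independent signal $s$ from a finite set $S$, with probability $f(s\mid\sigma_i,\sigma_j)$. In the leading case the signal names a winner, and $f$ records the binary choice probabilities. A richer signal can carry a confidence level or the results of comparing several attributes.

\begin{assumption}[Noisy comparisons]\label{a:noise}
For each $s\in S$, the function $f(s\mid\cdot,\cdot)$ is strictly positive and continuously differentiable on $[0,1]^2$.
\end{assumption}

\begin{assumption}[Relative evaluation]\label{a:rel}
The probability $f(s\mid x,x)=f_0(s)$ does not depend on $x$.
\end{assumption}

Comparing two identical items thus reveals nothing about what they are. This is automatic for binary choice probabilities, which equal $1/2$ on the diagonal.

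\begin{assumption}[Local comparability]\label{a:local}
There is a fixed $D\ge1$ such that only comparisons with $j-i\le D$ can be performed.
\end{assumption}

A shelf with a fixed number of rows is covered by numbering its positions column by column. Until Section~\ref{sec:fechner}, the index $x$ is only a label. Unevenly spread qualities can be absorbed into $f$.

\subsection{Procedures with memory}

A \emph{procedure} for $M_n$ has a finite set of states and an initial distribution over them. Each state carries a finite list of comparisons, which may be empty or contain repetitions. On every visit to a state the agent performs its comparisons. Then she either moves to a state or stops and chooses a position, with probabilities that depend on the current state and the signals just received. We require that she stops with probability one from every state. By Assumption~\ref{a:noise}, this requirement does not depend on $\sigma$.

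Let $\rho(i,\sigma)$ be the probability of choosing position $i$, and let $p(A,\sigma)=\sum_{i:\sigma_i\in A}\rho(i,\sigma)$ be the probability of choosing an item in $A\subseteq M_n$. \emph{Gap} $e$ lies between positions $e$ and $e+1$. The comparison $(i,j)$ \emph{spans} it if $i\le e<j$.

\begin{definition}
A procedure has \emph{depth} $m$ if every gap is spanned by at most $m$ comparisons, counted over all states and with repetitions.
\end{definition}

Depth does not limit the number of signals received, since states can be revisited. Consider an MSC agent who compares the current item with its neighbors, moves according to the result, and stops with a fixed probability in each period. She has depth $2$, whatever her stopping probability and initial fixation. With $k$ additional memory states at each position she has depth $2k$. This remains true if she can jump between arbitrary positions, and if her transition and stopping probabilities depend on the state, the position and $n$.

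\begin{proposition}\label{prop:normal}
For every procedure of depth $m$ there is a procedure of depth $m$ with a single state that has the same choice probabilities under every arrangement.
\end{proposition}
\begin{proof} See Appendix~\ref{app:props}. \end{proof}

\subsection{Reversible procedures}\label{sec:rev}

Put $\ell_s(x,y)=f(s\mid x,y)/f_0(s)$. Let $H_m$ be the convex hull of the functions $\ell_{s_1}\cdots\ell_{s_m}$ with $s_1,\dots,s_m\in S$, and call its elements \emph{tests}. Up to a constant factor, a test is the probability of passing some randomized criterion based on $m$ signals about one pair. Tests are positive and equal $1$ on the diagonal. Since $\sum_s f_0(s)\ell_s=1$, products of fewer than $m$ factors also belong to $H_m$.

\begin{definition}
A function $w:[0,1]\to\mathbb{R}_{++}$ with $w(0)=1$ is an \emph{attainable scale} at depth $m$ if there are $h,h'\in H_m$ with
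\begin{equation}\label{eq:scale}
\frac{h(x,y)}{h'(x,y)}=\frac{w(y)}{w(x)}\qquad\text{for all }x,y\in[0,1].
\end{equation}
The set of these scales is $W_m$. It always contains the constant scale.
\end{definition}

Given \eqref{eq:scale} and a small $\varepsilon>0$, let the agent cross gap $e$ to the right with probability $\varepsilon h(\sigma_e,\sigma_{e+1})$ and to the left with probability $\varepsilon h'(\sigma_e,\sigma_{e+1})$. For any neighbors $x$ and $y$, in either order, the transition probabilities then satisfy $q_{xy}/q_{yx}=w(y)/w(x)$. This is the condition in \citet[Theorem~3]{Valkanova2024}, and we call the process a \emph{reversible MSC model} with scale $w$. By detailed balance, its stationary distribution under every arrangement is the Luce rule
\begin{equation}\label{eq:luce}
p(\{x\},\sigma)=\frac{w(x)}{\sum_{y\in M_n}w(y)}.
\end{equation}
These are its choice probabilities in the absence of time pressure.

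\begin{proposition}\label{prop:luce}
If $w\in W_m$, then for every $n$ a procedure of depth $m$ generates \eqref{eq:luce} under all arrangements.
\end{proposition}
\begin{proof} See Appendix~\ref{app:props}. \end{proof}

As $n\to\infty$, the rule \eqref{eq:luce} converges to the \emph{Luce distribution} with density $w/\int_0^1w$.

\section{Robustness to arrangement}\label{sec:robust}

A \emph{decision maker} is a sequence of procedures with a common depth, one for each $n$ in an infinite set of menu sizes. Her \emph{arrangement effect} is
\[
\Delta_n=\max_{\sigma,\sigma'}\ \max_{A\subseteq M_n}\ |p(A,\sigma)-p(A,\sigma')|.
\]
She is \emph{robust} if $\Delta_n\to0$. Her \emph{limit choice distribution} is the weak limit of $p(\cdot,\sigma^\circ)$, which always exists after passing to a subsequence.

The following example shows how small inconsistencies accumulate along a list.

\begin{example}\label{ex:ratchet}
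Suppose that $y$ beats $x$ with probability $\Phi(y-x)$, where $\Phi$ is the standard normal distribution function. An MSC agent without time pressure challenges a random neighbor and moves to the winner. Under the sorted arrangement her choices converge to a logit rule. Now deal the items, like cards, into $100$ increasing piles, and place the piles one after another. For large $n$ she chooses from the first $50$ piles with probability above $0.97$. Reversing the order of the piles transfers this probability to the other half of the items.
\end{example}

The next theorem describes every way of avoiding such effects.

\begin{theorem}\label{thm:robust}
For a probability distribution $p$ on $[0,1]$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] It is the limit choice distribution of a robust decision maker.
\item[(ii)] It is the limit choice distribution of a decision maker with $\Delta_n=0$ for all $n$.
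\item[(iii)] It is a finite mixture of Luce distributions with attainable scales.
\end{enumerate}
If the decision maker in (i) has depth $m$, the scales in (iii) can be taken from $W_m$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:robust}. \end{proof}

In large menus, a robust agent therefore behaves as if she drew one of finitely many reversible MSC models and followed it. Her actual procedure may be irreversible and may change with $n$ in an arbitrary way.

The theorem also restricts the comparisons themselves. If a robust agent does anything other than choose uniformly in the limit, then \eqref{eq:scale} has a nonconstant solution. Some ratio of two tests must then satisfy Luce's product rule exactly, without being identically one. The model assumed no such structure.

\section{Adversarial arrangement}\label{sec:adverse}

An agent may tolerate arrangement effects as long as she does well under every arrangement. For a continuous utility function $u$ on $[0,1]$, define her \emph{guarantee} by
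\[
V_n(m,u)=\sup_{\text{procedures of depth }m}\ \min_\sigma\ \sum_{i=1}^n\rho(i,\sigma)\,u(\sigma_i).
\]
The agent knows the menu, $f$ and $u$. The designer knows her procedure. Choosing a position uniformly at random secures $\int_0^1u$ in the limit.

\subsection{General comparisons}

\begin{theorem}\label{thm:dich}
For every $m$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The set $W_m$ contains a nonconstant scale.
\item[(ii)] Some robust decision maker of depth $m$ has a nonuniform limit choice distribution.
\item[(iii)] For some continuous $u$, $\ \limsup_nV_n(m,u)>\int_0^1u$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:dich}. \end{proof}

When (i) fails, $V_n(m,u)\to\int_0^1u$ for every continuous $u$. The agent's comparisons are then of no value against a hostile designer, however accurate they are and however long she deliberates. Statement (iii) ranges over all automata and all arrangements, whereas (i) concerns just two tests on a single pair.

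\subsection{Fechnerian comparisons}\label{sec:fechner}

Comparisons are \emph{Fechnerian} if $f(s\mid x,y)$ depends on $(x,y)$ only through $y-x$. In this case we take the index to be the utility, $u(x)=x$, and write $V_n(m)$ for the guarantee.

Equation \eqref{eq:scale} now gives $w(x+d)=w(x)w(d)$ whenever $x,d,x+d\in[0,1]$. By continuity, every attainable scale has the form $e^{\beta x}$. The set of attainable exponents is compact because $H_m$ is compact. It is symmetric about zero because $h$ and $h'$ can be exchanged. Define
\[
\beta_m=\max\{\beta: e^{\beta x}\in W_m\},\qquad
\mu(\beta)=\frac{\int_0^1xe^{\beta x}\,dx}{\int_0^1e^{\beta x}\,dx}.
\]
Thus $\mu(0)=1/2$, and $\mu(\beta)=1/(1-e^{-\beta})-1/\beta$ for $\beta>0$.

\begin{theorem}\label{thm:value}
If comparisons are Fechnerian, then for every $m$,
\[
\lim_{n\to\infty}V_n(m)=\mu(\beta_m).
\]
This value is attained in the limit by a reversible MSC model with scale $e^{\beta_mx}$.
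\end{theorem}
\begin{proof} See Appendix~\ref{app:value}. \end{proof}

The theorem gives the logit rule a normative foundation. Robustness is not imposed, yet the agent gains nothing by giving it up. Nor does she gain from knowing exactly which items the menu contains. This last point requires a separate argument, because in a fixed menu evidence against some positions is evidence in favor of the others.

\subsection{Binary signals}

Suppose that the signal only names a winner, and that the item on the right wins with probability $F(y-x)$.

\begin{proposition}\label{prop:binary}
For binary Fechnerian comparisons the following hold.
\begin{enumerate}
\item[(i)] We have $\beta_m>0$ for some $m$ if and only if there are $\beta>0$ and a rational function $\psi$, with no zeros or poles in $(0,1)$, such that $\psi(F(d))=e^{\beta d}$ for all $d\in[-1,1]$.
\item[(ii)] If $F(d)=1/(1+e^{-bd})$ with $b>0$, then $\beta_m=mb$.
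\item[(iii)] Let $F$ be the restriction of a real-analytic distribution function $F:\mathbb{R}\to(0,1)$. If $\beta_m>0$ for some $m$, then $F(d)\sim Ce^{ad}$ as $d\to-\infty$, for some $a,C>0$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:binary}. \end{proof}

By Theorem~\ref{thm:value} and part (i), bounded memory can guarantee more than random choice exactly when finitely many comparisons can be recoded into logit odds.

\begin{example}\label{ex:links}
Under logit comparisons with precision $b$, the guarantee converges to $\mu(mb)$, which tends to $1$ as $m$ grows. Under probit comparisons it converges to $1/2$ for every $m$ and every noise level. It also converges to $1/2$ if logit comparisons are subject to lapses, so that with some fixed positive probability the winner is decided by a fair coin.
\end{example}

The bound on memory is essential here. For a fixed menu and a strictly increasing $F$, an agent of unlimited depth can estimate all differences between neighbors and find the best item with probability close to one.

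\section{Related literature}\label{sec:lit}

The closest work is \citet{Valkanova2024}, from which we take the question, the MSC model, and the link between reversibility, robustness and the Luce rule. Markov chains over alternatives also underlie the choice model of \citet{Ragain2016}. \citet{Baldassi2020} and \citet{Cerreia2023} obtain logit choice by combining Markovian exploration with drift-diffusion comparisons. Proposition~\ref{prop:luce} is a version of these constructions. These papers analyze a specified procedure. Our theorems are converses that hold across all procedures of bounded depth. \citet{Matejka2015} give a different optimality foundation for logit, which rests on an entropy cost of information and a prior.

Choice from lists was formalized by \citet{Rubinstein2006}. \citet{Salant2011} models the agent as an automaton and shows that any rule simpler than utility maximization displays framing effects. His agent reads the items themselves, whereas ours sees only noisy comparisons. As a result, it is the form of the noise that determines whether framing can be avoided. \citet{Hellman1970} determine the best performance of a finite automaton that tests two hypotheses, and \citet{Wilson2014} develops the behavioral consequences of such constraints. The single-state procedures of Proposition~\ref{prop:normal} are the selective-sampling rules of \citet{Jehiel2020}.

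Several of our tools are adapted from other fields. The connection between finite automata, rational functions and P\'olya's positivity theorem is due to \citet{Mossel2005}. Lemma~\ref{lem:reg} is a standard energy-increment argument, close to the regularity lemma for words of \citet{Axenovich2013} and the local repetition lemma of \citet{Feige2017}. The product form of the limit in Lemma~\ref{lem:perm} is familiar from exponential families on permutations \citep{Mukherjee2016}. We include proofs of the versions we need.

\section{Conclusion}\label{sec:concl}

Reversible Markov exploration marks the limit of what bounded memory can achieve against arrangement. Its mixtures account for all robust behavior in large menus. Its availability decides whether any guarantee above random choice is possible, and in the evenly spaced Fechnerian case it is optimal.

Three questions remain open. First, our arguments use compactness and give no rate. They do not say how large a menu must be before probit and logit agents fare differently, or how fast depth must grow with $n$ to protect a probit agent. Second, outside the setting of Theorem~\ref{thm:value} we do not determine the exact guarantee when nonconstant scales are attainable. Third, we use the fact that boundedly many comparisons cross each gap. This fails on a grid that grows in both directions and on a well-connected recommendation network.

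\appendix
\section{Proofs}

\subsection{Proofs of Propositions~\ref{prop:normal} and~\ref{prop:luce}}\label{app:props}

\textbf{Proposition~\ref{prop:normal}.} For fixed $\sigma$, the procedure is a Markov chain on its state set $Z$, with the positions added as absorbing states. Let $q(z,z')$ be its transition probabilities. A \emph{forest} is a map $g:Z\to Z\cup\{1,\dots,n\}$ without cycles or fixed points, and its weight is $\prod_{z\in Z}q(z,g(z))$. The probability of absorption at $i$ from $z$ is the total weight of the forests in which $z$ leads to $i$, divided by the total weight of all forests \citep[Chapter~6, Lemma~3.3]{Freidlin1998}.

Let $\mathcal C$ be the concatenation of the lists of comparisons of all states. For a sample $\mathbf s\in S^{\mathcal C}$, put
\[
L_\sigma(\mathbf s)=\prod_{c=(i,j)\in\mathcal C}f(s_c\mid\sigma_i,\sigma_j).
\]
Each $q(z,z')$ is a nonnegative combination of the likelihoods of the signals received at $z$. A forest uses each state once, so its weight is a nonnegative combination of the $L_\sigma(\mathbf s)$, with coefficients independent of $\sigma$. Averaging over the initial state gives
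\begin{equation}\label{eq:normal}
\rho(i,\sigma)=\frac{\sum_{\mathbf s}a_i(\mathbf s)L_\sigma(\mathbf s)}{\sum_j\sum_{\mathbf s}a_j(\mathbf s)L_\sigma(\mathbf s)},\qquad a_i(\mathbf s)\ge0.
\end{equation}
Rescale all coefficients by one constant so that $\sum_ia_i(\mathbf s)\le1$. Then \eqref{eq:normal} is generated by a single state that performs $\mathcal C$, stops at $i$ with probability $a_i(\mathbf s)$, and otherwise repeats. \qed

\medskip\noindent\textbf{Proposition~\ref{prop:luce}.} Draw $m$ signals from each adjacent pair and select a position $i$ uniformly. Apply a criterion with passing probability $\varepsilon h$ at each gap $e<i$, and one with passing probability $\varepsilon h'$ at each gap $e\ge i$. Stop at $i$ if all are passed, and otherwise repeat. The probability of choosing $i$ is proportional to
\[
\prod_{e<i}h(\sigma_e,\sigma_{e+1})\prod_{e\ge i}h'(\sigma_e,\sigma_{e+1})
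=\frac{w(\sigma_i)}{w(\sigma_1)}\prod_eh'(\sigma_e,\sigma_{e+1}),
\]
and hence to $w(\sigma_i)$. \qed

\subsection{Auxiliary results}\label{app:aux}

Fix $m$ and a sequence of procedures of depth $m$ in the form \eqref{eq:normal}. Let $P_n$ be the joint law of the final sample $\mathbf s$ and the chosen position $I$ under the sorted arrangement, so that $P_n(\mathbf s,i)\propto a_i(\mathbf s)L_{\sigma^\circ}(\mathbf s)$. With $\Lambda_\sigma=L_\sigma/L_{\sigma^\circ}$, we have
\begin{equation}\label{eq:tilt}
\rho(i,\sigma)=\frac{\E_{P_n}[\Lambda_\sigma\mathbf 1\{I=i\}]}{\E_{P_n}[\Lambda_\sigma]}.
\end{equation}
For each gap $e$, the sample defines a random test
\[
\theta_e=\prod_{c\text{ spans }e}\ell_{s_c}\in H_m.
\]
For a set $J$ of gaps, $\theta_J\in H_m$ denotes the average of the $\theta_e$ with $e\in J$. The span of $H_m$ is finite-dimensional. Fix a Euclidean norm on it for which $H_m$ lies in the unit ball.

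A \emph{path} is a sequence $\gamma=(y_0,\dots,y_k)$ in $[0,1]$ with $k\ge1$. It is a \emph{loop} if $y_0=y_k=0$. For a test $h$, let $h(\gamma)=\prod_{l=1}^kh(y_{l-1},y_l)$. This is multiplicative under concatenation of paths, and equals $1$ on the trivial loop $(0,0)$.

Call two tests \emph{equivalent} if they satisfy \eqref{eq:scale} for some $w$, which then belongs to $W_m$. Equivalent tests agree on all loops. Conversely, suppose that $h$ and $h'$ agree on the loops $(0,x,y,0)$ with $x$ and $y$ rational. By continuity they agree for all $x,y$. Put $\chi=h/h'$, so that $\chi(0,x)\chi(x,y)\chi(y,0)=1$. Taking $x=y$ gives $\chi(y,0)=1/\chi(0,y)$. Hence $\chi(x,y)=\chi(0,y)/\chi(0,x)$, and the tests are equivalent.

The first lemma describes the effect of inserting many loops.

\begin{lemma}\label{lem:freeze}
Let $\tau$ be a probability measure on a compact metric space $\Omega$, and let $\Theta_1,\dots,\Theta_k:\Omega\to H_m$ be continuous. There is a probability measure $\tau^*$ with $\operatorname{supp}\tau^*\subseteq\operatorname{supp}\tau$ and the following properties.
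\begin{enumerate}
\item[(a)] For each $g$, all values of $\Theta_g$ on $\operatorname{supp}\tau^*$ are equivalent.
\item[(b)] If $\Psi$ is continuous and $\E_\tau[\Psi\prod_g\Theta_g(\gamma_g)]\ge0$ for all loops $\gamma_1,\dots,\gamma_k$, then $\E_{\tau^*}[\Psi]\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the weak closure of the set of probability measures proportional to $\prod_g\Theta_g(\gamma_g)\,\tau$, where the $\gamma_g$ range over loops. It is compact and contains $\tau$. All its members satisfy (b) and are supported in $\operatorname{supp}\tau$. Reweighting by $\Theta_g(\gamma)$ for a loop $\gamma$, followed by normalization, is a continuous operation that preserves the generating set. It therefore preserves $\mathcal T$.

Enumerate as $\phi_1,\phi_2,\dots$ the functions $\Theta_g(\gamma)$ with $\gamma=(0,x,y,0)$ and $x,y$ rational. Put $\tau_0=\tau$. Let $\tau_j\in\mathcal T$ be a limit point, as $N\to\infty$, of the probability measures proportional to $\phi_j^N\tau_{j-1}$. Then $\tau_j$ is supported on the maximizers of $\phi_j$ within $\operatorname{supp}\tau_{j-1}$. Any limit point $\tau^*\in\mathcal T$ of $(\tau_j)$ is supported in $\bigcap_j\operatorname{supp}\tau_j$. Every $\phi_j$ is constant on that set, which gives (a).
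\end{proof}

Next we find places where paths can be inserted. An interval $J$ of gaps is \emph{$R$-regular}, under a given law of the sample, if it splits into $R$ consecutive \emph{parts} $J_1,\dots,J_R$ of equal length with
\[
\E\|\theta_{J_l}-\theta_J\|^2\le1/R\qquad\text{for all }l.
\]
Put $T(R)=R^{R^2}$.

\begin{lemma}\label{lem:reg}
Suppose that an interval of gaps is divided into $T(R)$ consecutive pieces of equal length. Under any law of the sample, it contains an $R$-regular interval whose parts are unions of pieces.
\end{lemma}
\begin{proof}
Let $\mathcal E(J)=\E\|\theta_J\|^2\in[0,1]$. For a split into $R$ equal parts,
\[
\sum_l\E\|\theta_{J_l}-\theta_J\|^2=\sum_l\mathcal E(J_l)-R\,\mathcal E(J)\le R\bigl(\max_l\mathcal E(J_l)-\mathcal E(J)\bigr).
\]
Start with the whole interval and pass $R^2$ times to a part on which $\mathcal E$ is largest. The increments of $\mathcal E$ are nonnegative and sum to at most $1$, so one of them is at most $R^{-2}$. The interval split at that step is $R$-regular.
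\end{proof}

A \emph{break} of $\sigma$ is a gap $e$ with $\sigma_{e+1}-\sigma_e\ne1/n$. Let $\kappa_s(x)$ be the derivative of $\log f(s\mid x,y)$ with respect to $y$ at $y=x$. For $\xi:(0,1]\to[0,1]$, define the random variable
\[
K_\xi=\exp\Bigl(\sum_{c=(i,j)\in\mathcal C}\frac{j-i}{n}\bigl[\kappa_{s_c}(\xi(i/n))-\kappa_{s_c}(i/n)\bigr]\Bigr).
\]
At most $m$ comparisons have a given left endpoint. Hence there is a constant $C_0$, depending only on $f$, $m$ and $D$, such that
\begin{equation}\label{eq:K}
|\log K_\xi-\log K_{\xi'}|\le\frac{C_0}{n}\,\#\{i:\xi(i/n)\ne\xi'(i/n)\}.
\end{equation}
If $\xi$ is the identity, or if comparisons are Fechnerian, then $K_\xi=1$.

\begin{lemma}\label{lem:lik}
Consider a sequence of arrangements with a bounded number of breaks.
\begin{enumerate}
\item[(a)] The quantity $|\log\Lambda_\sigma|$ is bounded uniformly in $n$ and $\mathbf s$, by a constant that depends on the arrangements only through the number of breaks.
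\item[(b)] Fix $k$, and let $e_1,\dots,e_k$ be gaps, depending on $n$, that are more than $D$ apart. Suppose that $(\sigma_{e_l},\sigma_{e_l+1})\to(x_l,y_l)$ for each $l$, that $\sigma_{e+1}-\sigma_e\to0$ uniformly over all other gaps, and that $\frac1n\sum_i|\sigma_i-\xi(i/n)|\to0$. Then, uniformly in $\mathbf s$,
\[
\Lambda_\sigma=K_\xi\prod_{l=1}^k\theta_{e_l}(x_l,y_l)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Lambda_\sigma=\prod_{c=(i,j)}\ell_{s_c}(\sigma_i,\sigma_j)/\ell_{s_c}(i/n,j/n)$, a product of at most $mn$ factors. If $(i,j)$ spans no break, Assumptions~\ref{a:noise}--\ref{a:local} give
\[
\log\ell_s(\sigma_i,\sigma_j)=\frac{j-i}{n}\,\kappa_s(\sigma_i)+o(1/n)
\]
uniformly. The same expansion applies to every denominator. Only boundedly many comparisons span a break, and each contributes a factor bounded away from zero and infinity. This proves (a).

In (b), no comparison spans two of the $e_l$. Those that span $e_l$ contribute $\theta_{e_l}(x_l,y_l)+o(1)$ together. Any other comparison that spans a break contributes $1+o(1)$. The remaining comparisons contribute $K_\xi+o(1)$, by the expansion and the uniform continuity of $\kappa_s$.
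\end{proof}

\paragraph{Inserting a path.} Both main arguments use the following construction. A \emph{run} is a set of consecutive items displayed in increasing order. Let $U$ be an interval of $o(n)$ gaps, split into equal parts $U_1,\dots,U_r$, where both $r$ and the length of the parts tend to infinity. To insert a fixed path $\gamma=(y_0,\dots,y_k)$ in $U$, draw \emph{cuts} $e_l\in U_l$, $l=1,\dots,k$, independently and uniformly. For $1\le l<k$, fill positions $e_l+1,\dots,e_{l+1}$ with a run of items within $o(1)$ of $y_l$.

We only ever use boundedly many such short runs, of total length $o(n)$. They can therefore be chosen disjoint, with the $o(1)$ uniform over the cuts. In each application the other positions are filled so that the item before the first cut tends to $y_0$, the item after the last cut tends to $y_k$, and Lemma~\ref{lem:lik} applies uniformly over cuts that are more than $D$ apart. Closer cuts have vanishing probability and can be ignored by Lemma~\ref{lem:lik}(a). By independence, the average of $\prod_l\theta_{e_l}(y_{l-1},y_l)$ over the cuts is
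\begin{equation}\label{eq:avg}
\prod_{l=1}^k\theta_{U_l}(y_{l-1},y_l).
\end{equation}
If $U$ is $r$-regular, this differs from $\theta_U(\gamma)$ by a bounded term that tends to zero in mean.

\subsection{Proof of Theorem~\ref{thm:robust}}\label{app:robust}

\textbf{(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i):} Let the initial distribution select one of the finitely many procedures given by Proposition~\ref{prop:luce}. The resulting depth is at most the sum of their depths, and $\Delta_n=0$. The second implication is immediate.

\medskip\noindent\textbf{(i) $\Rightarrow$ (iii):} Let the decision maker have depth $m$, and write $p_n=p(\cdot,\sigma^\circ)$. We place items of any chosen kind in a short stretch near the start of the list. Robustness fixes the probability of choosing that stretch, whatever paths lead into and out of it. This yields a family of moment identities, which we then solve.

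\medskip\noindent\textbf{Step 1: Choice of the stretch.} Put $R=3T(r)$ and $N_n=\lfloor n/(rT(R))\rfloor$, where $r=r_n$ tends to infinity so slowly that $N_n\to\infty$ and $n\Delta_n/N_n\to0$. Apply Lemma~\ref{lem:reg} under $P_n$ to the first $T(R)N_n=o(n)$ gaps. It gives an $R$-regular interval $J$ whose parts have length at least $N_n$. Let $J^-,J^0,J^+$ be its thirds, from left to right. We regard $J^0$ also as a set of positions.

Call a set of $|J^0|$ consecutive items a \emph{batch}, and let $q_n=P_n(I\in J^0)$. Any batch $Y$ can be placed on $J^0$ by an arrangement with at most three breaks. By \eqref{eq:tilt} and Lemma~\ref{lem:lik}(a), it follows that $p_n(Y)\le Cq_n+\Delta_n$ for a constant $C$. At most $2n/N_n$ batches cover the menu, so some batch has $p_n(Y)\ge N_n/(2n)$. Therefore $q_n>0$ for large $n$, and $\Delta_n=o(q_n)$.

Let $Q_n$ be $P_n$ conditioned on $I\in J^0$. Each of $J^-$ and $J^+$ consists of $T(r)$ parts of $J$. Using these as pieces, Lemma~\ref{lem:reg} gives intervals $U^\pm\subseteq J^\pm$ that are $r$-regular under $Q_n$. Every part $U^\pm_l$ is a union of parts of $J$. By convexity, we thus have both
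\begin{equation}\label{eq:two}
\E_{Q_n}\|\theta_{U_l^\pm}-\theta_{U^\pm}\|^2\le1/r
\qquad\text{and}\qquad
\E_{P_n}\|\theta_{U_l^\pm}-\theta_J\|^2\le1/R.
\end{equation}
Pass to a subsequence along which $\theta_J$ converges in law under $P_n$ to a random test $\Theta$, and $(\theta_{U^-},\theta_{U^+})$ converges in law under $Q_n$ to a pair $(\Theta^-,\Theta^+)$.

\medskip\noindent\textbf{Step 2: The moment identities.} Fix $y\in[0,1]$, batches $Y_n$ converging to $y$, a path $\gamma$ from $0$ to $y$, and a path $\gamma'$ from $y$ to $0$. Place $Y_n$ on $J^0$ in increasing order. Insert $\gamma$ in $U^-$ and $\gamma'$ in $U^+$. Between the two paths, fill the positions on either side of $J^0$ with runs within $o(1)$ of $y$. Put all unused items in the remaining positions, in increasing order.

The interval $J$ lies within the first $o(n)$ positions, so the items just before $\gamma$ and just after $\gamma'$ tend to $0$. Removing the short runs creates only jumps of size $o(1)$. Hence Lemma~\ref{lem:lik}(b) applies with $\xi$ equal to the identity.

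Each resulting arrangement satisfies $|p(Y_n,\sigma)-p_n(Y_n)|\le\Delta_n$. By \eqref{eq:tilt} and $\Delta_n=o(q_n)$,
\[
\E_{Q_n}[\Lambda_\sigma]=\frac{p_n(Y_n)}{q_n}\,\E_{P_n}[\Lambda_\sigma]+o(1).
\]
Average over the cuts and use \eqref{eq:avg} and \eqref{eq:two}. We find that $p_n(Y_n)/q_n$ converges to a number $v(y)$ with
\begin{equation}\label{eq:moment}
\E[\Theta^-(\gamma)\Theta^+(\gamma')]=v(y)\,\E[\Theta(\gamma)\Theta(\gamma')].
\end{equation}
The limit does not depend on the paths, because $p_n(Y_n)/q_n$ does not. By \eqref{eq:moment}, it depends on the batches only through $y$. The paths $(0,y)$ and $(y,0)$ show that $v$ is positive and continuous. The batch that $\sigma^\circ$ places on $J^0$ shows that $v(0)=1$.

The argument applies to every convergent subsequence of batches. Hence $p_n(Y)=q_n\,(v(\min Y)+o(1))$ uniformly over batches $Y$. Split $M_n$ into consecutive batches and a remainder that is contained in one batch. The number of batches tends to infinity, so $p$ has density $v/\int_0^1v$.

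\medskip\noindent\textbf{Step 3: The density is a finite mixture.} Let $\gamma$ be a loop. Apply \eqref{eq:moment} with $y=0$ three times: with $\gamma$ on both sides, and with $\gamma$ traversed twice on one side and the trivial loop on the other. This gives
\[
\E[\Theta^-(\gamma)\Theta^+(\gamma)]=\E[\Theta^-(\gamma)^2]=\E[\Theta^+(\gamma)^2]=\E[\Theta(\gamma)^2].
\]
Therefore $\Theta^-(\gamma)=\Theta^+(\gamma)$ almost surely. Countably many loops determine equivalence, so the law $\tau$ of $(\Theta^-,\Theta^+)$ is supported on the closed set of equivalent pairs.

Equation \eqref{eq:moment} also shows that $\Theta^-$ and $\Theta$ have the same expectation on every loop. We may thus replace $\Theta$ by $\Theta^-$ on its right side. For every loop $\gamma$ and every $y$, it follows that
\[
\E_\tau\bigl[\Theta^-(\gamma)\,\Psi_y\bigr]=0,\qquad
\Psi_y=\Theta^-(0,y)\bigl(\Theta^+(y,0)-v(y)\Theta^-(y,0)\bigr).
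\]
Apply Lemma~\ref{lem:freeze} to the single map $\Theta^-$, using both $\Psi_y$ and $-\Psi_y$. We obtain $\E_{\tau^*}[\Psi_y]=0$ for all $y$. Moreover, $c(y)=\Theta^-(0,y)\Theta^-(y,0)$ is nonrandom on $\operatorname{supp}\tau^*$, since equivalent tests agree on loops.

On that support, let $w\in W_m$ be the scale defined by $\Theta^-(x,y)/\Theta^+(x,y)=w(y)/w(x)$. Then
\[
w(y)=\frac{\Theta^+(y,0)}{\Theta^-(y,0)}=\frac{\Theta^-(0,y)\,\Theta^+(y,0)}{c(y)},
\]
and $\E_{\tau^*}[\Psi_y]=0$ says that $v(y)=\E_{\tau^*}[w(y)]$. The last expression for $w$ is bilinear in $(\Theta^-,\Theta^+)$. So the realizations of $w$ form a compact subset of a finite-dimensional space of functions. By Carath\'eodory's theorem, $v$ is a convex combination of finitely many of them. \qed

\subsection{Proof of Theorem~\ref{thm:dich}}\label{app:dich}

The designer will divide the menu into $G$ blocks and permute them. For a permutation $\pi$ of $\{1,\dots,G\}$, the $g$th block of the list holds the items between $(\pi(g)-1)/G$ and $\pi(g)/G$. At the $g$th boundary the list therefore passes from
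\[
x_g^\pi=\pi(g)/G\qquad\text{to}\qquad y_g^\pi=(\pi(g+1)-1)/G.
\]
The next lemma shows that he can conceal everything about these boundaries except what attainable scales reveal. It is also the basis of Theorem~\ref{thm:value}.

\begin{lemma}\label{lem:blocks}
Let $u$ be continuous, $V=\limsup_nV_n(m,u)$, and $G\ge2$. Let $\bar u(k)$ be the maximum of $u$ on $[(k-1)/G,k/G]$. There are jointly distributed random variables $B\in\{1,\dots,G\}$, $w_1,\dots,w_{G-1}\in W_m$, and $K_\pi\in[e^{-C_0},e^{C_0}]$, one for each $\pi$, with the following properties.
\begin{enumerate}
\item[(a)] For every $\pi$,
\[
\E\Bigl[\bigl(\bar u(\pi(B))-V\bigr)\,K_\pi\prod_{g=1}^{G-1}\frac{w_g(y_g^\pi)}{w_g(x_g^\pi)}\Bigr]\ge0.
\]
\item[(b)] For each $g$, the ratio of any two realizations of $w_g$ belongs to $W_m$.
\item[(c)] If $\pi$ and $\pi'$ differ by a transposition, then $K_\pi\le e^{2C_0/G}K_{\pi'}$. If comparisons are Fechnerian, then $K_\pi=1$.
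\end{enumerate}
\end{lemma}
\begin{proof}
Along a subsequence of $n$, take procedures of depth $m$ whose worst-case payoffs $v_n$ converge to $V$. Let $r\to\infty$ with $r^2T(r)=o(n)$. For each $g<G$, lay out $r$ consecutive disjoint intervals of length $rT(r)$, starting at $\lfloor gn/G\rfloor$. One of them contains $I$ with $P_n$-probability at most $1/r$. By Lemma~\ref{lem:reg}, it contains an interval $U^g$ that is $r$-regular under $P_n$, with parts of length at least $r$.

Let $B$ be one plus the number of the $U^g$ lying entirely to the left of $I$. Define $\xi_\pi(z)=z+(\pi(g)-g)/G$ for $z\in((g-1)/G,g/G]$. Along a further subsequence, the law under $P_n$ of
\[
\bigl(B,\ (\theta_{U^g})_g,\ (K_{\xi_\pi})_\pi\bigr)
\]
converges to a law $\tau$ on a compact space. Denote its coordinates by $(B,(\Theta_g)_g,(K_\pi)_\pi)$. By \eqref{eq:K} and the remark following it, (c) holds on $\operatorname{supp}\tau$.

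Fix $\pi$ and loops $\gamma_1,\dots,\gamma_{G-1}$. In each $U^g$, insert the path that steps from $x_g^\pi$ to $0$, follows $\gamma_g$, and steps from $0$ to $y_g^\pi$. There remain $G$ unfilled stretches, each of length $n/G+o(n)$. Fill them with the unused items in increasing order, beginning with stretch $\pi^{-1}(1)$, continuing with stretch $\pi^{-1}(2)$, and so on. The result is an arrangement of $M_n$ to which Lemma~\ref{lem:lik}(b) applies with $\xi=\xi_\pi$.

By \eqref{eq:tilt}, each such arrangement satisfies $\E_{P_n}[(u(\sigma_I)-v_n)\Lambda_\sigma]\ge0$. We have $u(\sigma_I)\le\bar u(\pi(B))+o(1)$ unless $I$ lies in some $U^g$. That event has vanishing probability, and $\Lambda_\sigma$ is bounded. Averaging over the cuts and letting $n\to\infty$ gives
\[
\E_\tau\Bigl[\bigl(\bar u(\pi(B))-V\bigr)K_\pi\prod_g\Theta_g(x_g^\pi,0)\,\Theta_g(0,y_g^\pi)\prod_g\Theta_g(\gamma_g)\Bigr]\ge0.
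\]
The law $\tau$ depends on neither $\pi$ nor the loops. By Lemma~\ref{lem:freeze}, we may replace it by $\tau^*$ and delete the last product, for all $\pi$ at once.

Let $h_g$ be any value of $\Theta_g$ on $\operatorname{supp}\tau^*$. On this support, $\Theta_g(x,y)=h_g(x,y)\,w_g(y)/w_g(x)$ for a random $w_g\in W_m$. Hence
\[
\Theta_g(x,0)\,\Theta_g(0,y)=h_g(x,0)\,h_g(0,y)\,\frac{w_g(y)}{w_g(x)}.
\]
The factors involving $h_g$ are positive and nonrandom, and dividing by them gives (a). Two realizations of $\Theta_g$ satisfy \eqref{eq:scale} with the ratio of the corresponding realizations of $w_g$. This gives (b).
\end{proof}

\noindent\textbf{(i) $\Rightarrow$ (ii):} This follows from Proposition~\ref{prop:luce}.

\medskip\noindent\textbf{(ii) $\Rightarrow$ (iii):} If the limit $p$ is not uniform, choose a continuous $u$ with $\int u\,dp>\int_0^1u$. By robustness, the decision maker's worst-case payoff converges to $\int u\,dp$.

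\medskip\noindent\textbf{(iii) $\Rightarrow$ (i):} Suppose that $W_m$ contains only the constant scale, and fix any continuous $u$. In Lemma~\ref{lem:blocks}, every $w_g$ equals $1$. Put
\[
\omega(k)=\sum_\pi\E\bigl[K_\pi\mathbf 1\{\pi(B)=k\}\bigr].
\]
Summing (a) over $\pi$ gives $V\le\sum_k\omega(k)\bar u(k)/\sum_k\omega(k)$. Exchanging the values $k$ and $l$ in each permutation and using (c) gives $\omega(k)\le e^{2C_0/G}\omega(l)$ for all $k,l$. The upper bound on $V$ therefore converges to $\int_0^1u$ as $G\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:value}}\label{app:value}

Two further lemmas show that the agent cannot exploit the fixed composition of the menu. Throughout, $\beta\ge0$.

\begin{lemma}\label{lem:ineq}
Let $\nu$ be a finite nonzero measure on $[-\beta,\beta]$, and let $\varphi(x)=\log\int e^{tx}\nu(dt)$. If $\varphi(0)=\varphi(1)$, then the probability density $q\propto e^{\beta x-\varphi(x)}$ on $[0,1]$ has mean at most $\mu(\beta)$.
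\end{lemma}
\begin{proof}
The derivatives $\varphi',\varphi'',\varphi'''$ are the mean, variance and third central moment of $t$ under the law proportional to $e^{tx}\nu(dt)$. Since $t\le\beta$, we have $\varphi'''\le(\beta-\varphi')\varphi''$. Because $q'/q=\beta-\varphi'$, the function $\varphi''/q$ is nonnegative and nonincreasing.

Let $x(z)$ be the quantile function of $q$, and put $A(z)=q(x(z))$. Then $x'=1/A$, $A'=\beta-\varphi'$ and $A''=-\varphi''/q$. So $A''$ is nonpositive and nondecreasing, and $A(1)=e^\beta A(0)$. Let $A_0$ be the affine function that agrees with $A$ at $0$ and $1$, and write
\[
A(z)=A_0(z)+k(z)\,z(1-z).
\]
Here $-k(z)$ is the second divided difference of $A$ at $0,z,1$. It equals the integral of $A''(az+b)$ over the triangle $a,b\ge0$, $a+b\le1$. Thus $k$ is nonnegative and nonincreasing.

For a positive continuous function $Z$ on $[0,1]$, define
\[
\mathcal M(Z)=\int_0^1\frac{1-z}{Z(z)}\,dz\Big/\int_0^1\frac{dz}{Z(z)}.
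\]
The mean of $q$ is $\int_0^1x(z)\,dz=\mathcal M(A)$. For the density proportional to $e^{\beta x}$, the same construction yields an affine function with endpoint ratio $e^\beta$, that is, a multiple of $A_0$. Hence $\mathcal M(A_0)=\mu(\beta)$.

Put $z_0=1-\mu(\beta)$ and $A_c=A_0+c\,z(1-z)$. The inequality $\mathcal M(Z)\le\mu(\beta)$ is equivalent to $\int_0^1(z_0-z)/Z\le0$. For $c=k(z_0)$ we have $A\ge A_c$ to the left of $z_0$ and $A\le A_c$ to the right. So $(z_0-z)/A\le(z_0-z)/A_c$ everywhere. It remains to show that $\mathcal M(A_c)\le\mathcal M(A_0)$ for every $c\ge0$.

By the Cauchy--Schwarz inequality,
\[
\mathcal H(c):=\Bigl(\int_0^1\frac{dz}{A_c}\Bigr)^{-1}=\min\Bigl\{\int_0^1A_c\,\eta^2:\int_0^1\eta=1\Bigr\}.
\]
As a minimum of affine functions of $c$, the function $\mathcal H$ is concave. Moreover,
\[
\beta=\int_0^1\frac{A_c'}{A_c}\,dz=\frac{A(1)-A(0)+c\,(2\mathcal M(A_c)-1)}{\mathcal H(c)}.
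\]
Comparing this with the case $c=0$ gives
\[
2\mathcal M(A_c)-1=\beta\,\frac{\mathcal H(c)-\mathcal H(0)}{c}\qquad(c>0).
\]
By concavity, the right side is nonincreasing in $c$. Since $\mathcal M(A_c)$ is continuous at $c=0$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:perm}
For $t\in[-\beta,\beta]^G$ with $\sum_jt_j=0$, draw a permutation $\pi$ with probability proportional to $\exp(\sum_jt_j\pi(j)/G)$. Let $\mu_G$ be the maximum of $\E[\pi(i)/G]$ over all such $t$ and all $i$. Then $\limsup_G\mu_G\le\mu(\beta)$.
\end{lemma}
\begin{proof}
For each $G$ take maximizing $t$ and $i$. Write $x_j=\pi(j)/G$, and let $\lambda_G$ be the empirical distribution of the pairs $(t_j,x_j)$. Pass to a subsequence along which $\mu_G$ tends to its upper limit and $\lambda_G$ converges in law to a random probability measure $\lambda$ on $[-\beta,\beta]\times[0,1]$. Almost surely, the second marginal of $\lambda$ is uniform and $\int t\,d\lambda=0$.

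\medskip\noindent\textbf{Step 1: The form of $\lambda$.} For nonnegative integers $a,b$, consider
\[
X_G=\frac1{G^2}\sum_{j,k}t_j^a\,(x_j^b-x_k^b)\,e^{-t_jx_j-t_kx_k}.
\]
In the expansion of $\E[X_G^2]$, take a term with four distinct indices $j,k,j',k'$. Exchanging $\pi(j)$ and $\pi(k)$ changes the sign of $x_j^b-x_k^b$. It preserves the factor indexed by $(j',k')$, and it preserves the product of $e^{-t_jx_j-t_kx_k}$ with the probability of $\pi$. The term therefore vanishes. There are $O(G^3)$ other terms, so $\E[X_G^2]=O(1/G)$.

The variable $X_G$ is a fixed bounded continuous function of $\lambda_G$. Hence, almost surely, the measure $\tilde\lambda=e^{-tx}\lambda$ satisfies
\[
\int t^ax^b\,d\tilde\lambda\int d\tilde\lambda=\int t^a\,d\tilde\lambda\int x^b\,d\tilde\lambda\qquad\text{for all }a,b.
\]
So $\tilde\lambda$ is a product measure. Since the second marginal of $\lambda$ is uniform,
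\[
\lambda(dt,dx)=e^{tx-\varphi(x)}\nu(dt)\,dx,\qquad\varphi(x)=\log\int e^{tx}\nu(dt),
\]
for some measure $\nu$ on $[-\beta,\beta]$. For any probability measure $\lambda'$ on the rectangle, let
\[
\varphi_{\lambda'}(x)=\int t\,\mathbf 1\{y\le x\}\,\lambda'(dt,dy).
\]
Then $\varphi_\lambda(x)=\int_0^x\varphi'=\varphi(x)-\varphi(0)$, and $\int t\,d\lambda=0$ gives $\varphi(1)=\varphi(0)$. Let $\Gamma(\lambda')$ be the mean of the density on $[0,1]$ proportional to $e^{\beta x-\varphi_{\lambda'}(x)}$. Lemma~\ref{lem:ineq} yields $\Gamma(\lambda)\le\mu(\beta)$ almost surely.

\medskip\noindent\textbf{Step 2: The rank of $i$.} Condition on the relative ranks $\pi'(j)\in\{1,\dots,G-1\}$ of the indices $j\ne i$. If $\pi(i)=k$, then $\pi(j)=\pi'(j)+\mathbf 1\{\pi'(j)\ge k\}$. The conditional probability of $\pi(i)=k$ is thus proportional to
\[
\exp\Bigl(\frac{t_ik}{G}-\frac1G\sum_{j\ne i:\ \pi'(j)<k}t_j\Bigr).
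\]
Raising $t_i$ to $\beta$ in this expression can only raise the mean. The subtracted term equals $\varphi_{\lambda_G}(x)+O(1/G)$ for $|x-k/G|\le1/G$, uniformly in $k$ and in the realized permutation. Therefore $\mu_G\le\E[\Gamma(\lambda_G)]+O(1/G)$.

The functional $\Gamma$ is bounded. It is continuous at every measure with a uniform second marginal, because weak convergence to such a measure implies bounded pointwise convergence of $\varphi_{\lambda'}$. Hence $\E[\Gamma(\lambda_G)]\to\E[\Gamma(\lambda)]\le\mu(\beta)$.
\end{proof}

\noindent\textbf{Completion of the proof.} Put $\beta=\beta_m$. Proposition~\ref{prop:luce} with $w(x)=e^{\beta x}$ gives $\liminf_nV_n(m)\ge\mu(\beta)$.

For the upper bound, apply Lemma~\ref{lem:blocks}. Here $K_\pi=1$, $\bar u(k)=k/G$, and $w_g(x)=e^{\zeta_gx}$ for random exponents $\zeta_g$. By part (b), any two realizations of $\zeta_g$ differ by at most $\beta$. Subtracting a constant from $\zeta_g$ multiplies each inequality in part (a) by a positive number. We may therefore assume that $|\zeta_g|\le\beta/2$.

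Set $\zeta_0=\zeta_G=0$ and $t_j=\zeta_{j-1}-\zeta_j$. Then $|t_j|\le\beta$, $\sum_jt_j=0$, and
\[
\prod_ge^{\zeta_g(y_g^\pi-x_g^\pi)}=e^{-\sum_g\zeta_g/G}\ e^{\sum_jt_j\pi(j)/G}.
\]
Summing the inequalities in part (a) over $\pi$ gives
\[
\E\Bigl[e^{-\sum_g\zeta_g/G}\sum_\pi\Bigl(\frac{\pi(B)}{G}-V\Bigr)e^{\sum_jt_j\pi(j)/G}\Bigr]\ge0.
\]
If $V>\mu_G$, the inner sum is negative for every realization of $(t,B)$, which is impossible. So $V\le\mu_G$ for every $G$, and Lemma~\ref{lem:perm} gives $V\le\mu(\beta)$. \qed

\subsection{Proof of Proposition~\ref{prop:binary}}\label{app:binary}

Tests are the functions $P(F(y-x))$, where $P(z)=\sum_{k=0}^mc_kz^k(1-z)^{m-k}$, all $c_k\ge0$, and $P(F(0))=1$.

\medskip\noindent\textbf{(i)} Such polynomials are positive on $(0,1)$, which proves necessity. For sufficiency, write $\psi=P/Q$ with $P$ and $Q$ positive on $(0,1)$. After powers of $z$ and $1-z$ are factored out, both are positive on $[0,1]$. By P\'olya's theorem \citep[Theorem~56]{Hardy1952}, a polynomial that is positive on $[0,1]$ is a nonnegative combination of the polynomials $z^k(1-z)^{N-k}$, $0\le k\le N$, for all large $N$. Hence $P$ and $Q$ are such combinations with a common degree $m$. Since $\psi(F(0))=1$, one constant normalizes both into tests. Thus $e^{\beta x}\in W_m$.

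\medskip\noindent\textbf{(ii)} Tests are the convex combinations of the functions $(2F)^k(2-2F)^{m-k}$. At $d>0$, the ratio of two tests is at most the largest of these functions divided by the smallest. That quotient is $(F/(1-F))^m=e^{mbd}$. The tests with $k=m$ and $k=0$ have this ratio for all $d$.

\medskip\noindent\textbf{(iii)} By analyticity, the identity in (i) extends to all real $d$. As $z\downarrow0$ we have $\psi(z)\sim cz^k$ for some $c>0$ and some integer $k$. Hence $cF(d)^k\sim e^{\beta d}$ as $d\to-\infty$. This forces $k\ge1$ and gives the claim with $a=\beta/k$. \qed

\section{Examples}

\subsection{Details on Example~\ref{ex:ratchet}}

Let $g(d)=\log(\Phi(d)/\Phi(-d))$. Each neighbor is challenged with the same fixed probability, so the stationary probabilities satisfy
\[
\frac{\rho(e+1,\sigma)}{\rho(e,\sigma)}=e^{g(\sigma_{e+1}-\sigma_e)}.
\]
Under the sorted arrangement the limit density is proportional to $e^{g'(0)x}$, where $g'(0)=4/\sqrt{2\pi}\approx1.596$.

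Each pile climbs from about $0$ to about $1$ in steps of size $100/n$. As $n\to\infty$, this raises the log-probability by $g'(0)$. The drop to the next pile lowers it by $g(1)\approx1.668$. In the limit, each pile therefore receives less than $e^{-0.072}$ times the probability of the preceding one, whatever the order of the piles. The first $50$ piles receive more than $1/(1+e^{-3.6})>0.97$.

\subsection{Details on Example~\ref{ex:links}}

The logit case follows from Proposition~\ref{prop:binary}(ii). A normal distribution function is analytic and its lower tail is not exponential, so part (iii) gives $\beta_m=0$ for every $m$.

With lapse probability $\varepsilon\in(0,1)$, we have $F(d)=\varepsilon/2+(1-\varepsilon)/(1+e^{-bd})$. The identity in part (i) would force
\[
\psi(z)=\Bigl(\frac{z-\varepsilon/2}{1-\varepsilon/2-z}\Bigr)^{\beta/b}
\]
on an interval, and by analyticity on all of $(\varepsilon/2,1-\varepsilon/2)$. Then $\psi(\varepsilon/2)=0$, which is excluded. Again $\beta_m=0$ for every $m$. In all three cases Theorem~\ref{thm:value} gives the stated limit.

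\end{document}
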